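\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tH}{\widetilde H}
\newcommand{\Grid}{\mathbf{Gr}}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Betti numbers of normal edge rings]{Betti numbers of normal edge rings: linear strands, series-parallel graphs and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear strand of the edge ring of every bipartite graph in characteristic zero: each of its multigraded Betti numbers is a single binomial coefficient (Theorem~\ref{strand}). For bipartite graphs with no $\mathbf K_4$ minor we compute all multigraded Betti numbers, and they do not depend on the field (Theorem~\ref{sp}). For planar bipartite graphs the opposite holds. The homology of every finite simplicial complex occurs in the resolution of the edge ring of a square grid (Theorem~\ref{grid}).
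\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and a finite simple graph $G$. The \emph{edge ring} of $G$ is
\[
\K[G]=\K[X_uX_v\mid \{u,v\}\in E(G)]\subseteq \K[X_v\mid v\in V(G)].
\]
It is the quotient of the polynomial ring $\K[E(G)]$ by the \emph{toric ideal} $I_G$. Giving each edge the multidegree of its monomial, we obtain the multigraded Betti numbers $\beta_{i,h}(\K[G])$ for $h\in\ZZ^{V(G)}$. The graded Betti number $\beta_{i,j}(\K[G])$ is their sum over all $h$ with coordinate sum $|h|=2j$. For connected $G$, the ring $\K[G]$ is normal exactly when $G$ satisfies the odd cycle condition \cite{OH,SVV}. In particular, bipartite graphs have normal edge rings.

If $G$ is bipartite, the minimal generators of $I_G$ correspond to the chordless cycles of $G$. Much less is known about the higher syzygies. Lascoux \cite{La} resolved the edge rings of the complete bipartite graphs $\mathbf K_{m,n}$ in characteristic zero, and Hashimoto \cite{Ha} showed that the answer changes in characteristic three. Graphs in which every edge has been subdivided once are covered by Bayer, Popescu and Sturmfels \cite{BPS}. Greif and McCullough \cite{GM} determined for how many steps the resolution of a bipartite edge ring is linear. Complete Betti tables are known for graphs made of paths between two fixed vertices \cite{BOV,GHK,NN,WL2}. Wang and Lu \cite{WL1} treated two-ear graphs and compact graphs. Their method collects Betti numbers from the last two steps of the resolutions of induced subgraphs, until the upper bound given by an initial ideal is reached.

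In this paper we ask how far explicit formulas can go. Our arguments use no initial ideals.

The first result concerns all bipartite graphs. Let $c(h)$ be the number of connected components of the bipartite complement of the subgraph induced on the support of $h$. If $\K$ has characteristic zero and $h$ has sum $i+1\geq2$ on each side of $G$, we prove that
\[
\beta_{i,h}(\K[G])=\binom{c(h)-2}{i+1}.
\]
This determines the linear strand. It is a toric counterpart of the formula of Roth and Van Tuyl \cite{RV} for monomial edge ideals. It implies that $\beta_{i,i+1}(\K[G])\ne0$ if and only if $G$ contains some $\mathbf K_{a,b}$ with $a,b\geq2$ and $a+b=i+3$. Eisenbud conjectured that, for a prime ideal whose quadrics are spanned by quadrics of rank at most four, the length of the linear strand is explained in this way by the $2$-minors of a $1$-generic matrix. Schenck and Stillman \cite{SS} found toric counterexamples. Our formula shows that the conjecture does hold for bipartite edge rings in characteristic zero.

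The second result gives every Betti number of $\K[G]$ when $G$ is bipartite and has no $\mathbf K_4$ minor. The blocks of such a graph are built by series and parallel compositions. We attach to each stage a formal sum of real intervals, and show that series composition intersects the intervals while parallel composition convolves them. The resulting formula has no cancellation, is valid over every field, and produces the Betti table in polynomial time. The same calculus removes the bipartite series-parallel parts of any graph with a normal edge ring. For the families in \cite{BOV,GHK,NN,WL1,WL2}, only polytopes of dimension at most three remain.

The third result shows that planarity alone gives no such control. Let $\Grid_n$ be the $n\times n$ square grid. For every finite simplicial complex $\Delta$ we construct $n$, $s$ and $h$ such that
\[
\beta_{s-i,h}(\K[\Grid_n])=\dim_\K\tH_i(\Delta;\K)
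\]
for all $i$ and all fields $\K$. Thus the Betti numbers of grids depend on every prime characteristic, and it is NP-hard to decide whether one of them vanishes. Among bipartite graphs, excluding $\mathbf K_4$ as a minor therefore yields a complete formula, while excluding $\mathbf K_5$ leaves the problem as general as for Stanley--Reisner rings.

Two questions remain open. \emph{What is the linear strand for a non-bipartite graph? In which minor-closed classes do all bipartite graphs have Betti numbers independent of the field?}

Section~2 collects three topological formulas for the Betti numbers. Section~3 treats the linear strand, Section~4 series-parallel graphs, and Section~5 grids. The last three sections are independent of each other.

\section{Preliminaries}

Throughout, homology and cohomology have coefficients in $\K$. We put $\binom ab=0$ whenever $a<b$.

\subsection{Graphs and degrees}
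For $x\in\RR^{E(G)}$, define $\deg x\in\RR^{V(G)}$ by $(\deg x)(v)=\sum_{e\ni v}x_e$. A set of edges is identified with its indicator vector. We write $\mathcal S(G)$ for the semigroup of all $\deg x$ with $x\in\ZZ_{\geq0}^{E(G)}$, and $\mathbf e_v$ for the unit vector of a vertex $v$.

A bipartite graph always comes with its two sides $V^+$ and $V^-$, and we set $\varepsilon(v)=\pm1$ for $v\in V^\pm$. Its \emph{bipartite complement} has the same vertices, and joins $a\in V^+$ to $b\in V^-$ when $\{a,b\}$ is not an edge. The incidence matrix of a bipartite graph $G$ is totally unimodular. Hence every integral point of the cone spanned by $\mathcal S(G)$ lies in $\mathcal S(G)$.

\subsection{Betti numbers}
The part of multidegree $h$ of the Koszul complex of $\K[G]$ is the augmented chain complex of
\[
\Delta_h(G)=\{F\subseteq E(G)\mid h-\deg F\in\mathcal S(G)\}.
\]
Therefore, as in \cite{BH},
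\begin{equation}\label{divisor}
\beta_{i,h}(\K[G])=\dim\tH_{i-1}(\Delta_h(G)).
\end{equation}
In particular, $\beta_{i,h}(\K[G])$ depends only on the subgraph induced on $\operatorname{supp}(h)$.

The next lemma combines \cite[Lemmas 4.9 and 6.5]{WL1}, using that the relative interior of the edge cone consists of the vectors $\deg x$ with all $x_e>0$.

\begin{Lemma}\label{dual}
Let $G$ be connected and bipartite, and put $p=|E(G)|-|V(G)|+1$ and $D=\deg E(G)$. For $g\in\ZZ^{V(G)}$, let $\Gamma_g$ consist of the sets $F\subseteq E(G)$ for which some $x\in\RR_{>0}^{E(G)}$ satisfies $\deg x=g$ and $x_e>1$ for all $e\in F$. Then
\[
\beta_{p-i,D-g}(\K[G])=\dim\tH_{i-1}(\Gamma_g)\qquad\text{for all }i.
\]
\end{Lemma}

The third formula uses cohomology with compact support. Formulas of this kind were obtained by Favero and Sapronov \cite{FS}, following Hanlon, Hicks and Lazarev \cite{HHL}. We give a direct proof of the case we need.

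\begin{Lemma}\label{halfopen}
Suppose that $\K[G]$ is normal and that $h$ lies in the group generated by $\mathcal S(G)$. Put $Z_h=\{x\in[0,1)^{E(G)}\mid\deg x=h\}$. Then
\[
\beta_{i,h}(\K[G])=\dim H^i_c(Z_h).
\]
If $G$ is bipartite, this holds for all $h\in\ZZ^{V(G)}$.
\end{Lemma}

\begin{proof}
Let $W$ be the polytope $\{x\geq0\mid\deg x=h\}$. If $W$ is empty, both sides vanish. Otherwise put $W_e=\{x\in W\mid x_e\geq1\}$. The sets $W_e$ with $e\in F$ have a common point exactly when $h-\deg F$ lies in the cone spanned by $\mathcal S(G)$. By normality, or by total unimodularity in the bipartite case, this means $F\in\Delta_h(G)$. So $\Delta_h(G)$ is the nerve of the compact convex sets $W_e$. Since $Z_h=W\setminus\bigcup_eW_e$, we get
\[
H^i_c(Z_h)=H^i\Bigl(W,\bigcup_eW_e\Bigr)\cong\tH^{i-1}(\Delta_h(G)).\qedhere
\]
\end{proof}

\section{The linear strand of a bipartite graph}

In this section $\K$ has characteristic zero. We first write down all linear syzygies of $\mathbf K_{n,n}$ in the multidegree $\mathbf 1=(1,\dots,1)$, and decide which of them survive in a subgraph. Other multidegrees then follow by duplicating vertices.

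\subsection{Technical lemma}
Index both sides of $\mathbf K_{m,m}$ by $\{1,\dots,m\}$, and put
\[
U_m=\Bigl\{(x,y)\in\K^m\times\K^m\Bigm|\sum_a x_a=\sum_b y_b\Bigr\}.
\]
An edge $e=(a,b)$ defines the linear form $\ell_e=x_a-y_b$. We denote by $\iota_e$ the contraction with $\ell_e$ on the exterior algebra of $U_m$. For a matching $F$, we denote by $\iota_F$ the product of the $\iota_e$ with $e\in F$, which is defined up to sign.

\begin{Lemma}\label{detect}
Let $m\geq1$ and $\eta\in\bigwedge^mU_m$. If $\iota_F\eta=0$ for every matching $F$ with $m-1$ edges, then $\eta=0$.
\end{Lemma}

\begin{proof}
As a representation of $\fS_m\times\fS_m$, we have $U_m=A\oplus B\oplus\K\tau$. Here $A$ and $B$ are the sum-zero subspaces of the two copies of $\K^m$, and $\tau$ is the all-ones vector. The exterior powers $\bigwedge^kA$, for $0\leq k\leq m-1$, are the distinct irreducible hook representations of $\fS_m$. Hence
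\[
\bigwedge\nolimits^mU_m=\bigoplus_{k+l=m}\bigwedge\nolimits^kA\otimes\bigwedge\nolimits^lB\ \oplus\bigoplus_{k+l=m-1}\tau\wedge\Bigl(\bigwedge\nolimits^kA\otimes\bigwedge\nolimits^lB\Bigr)
\]
is a sum of pairwise non-isomorphic irreducible representations. The common kernel of the $\iota_F$ is a subrepresentation, so it suffices to show that it contains none of these summands.

For $j<m$, let $a_j\in A$ and $b_j\in B$ be the difference of the $j$-th and the $m$-th unit vector. Put
\[
\xi_k=a_1\wedge\dots\wedge a_k\wedge b_{k+1}\wedge\dots\wedge b_{m-1}.
\]
Each nonzero summand contains one of the nonzero decomposable vectors $b_1\wedge\xi_k$ (with $1\leq k\leq m-1$) or $\tau\wedge\xi_k$ (with $0\leq k\leq m-1$). For $F=\{(j,j)\mid j<m\}$, the forms $\ell_e$ with $e\in F$ are linearly independent on the span of the factors of $\xi_k$. Thus $\iota_F$ kills none of these vectors.
\end{proof}

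\subsection{The multidegree $\mathbf 1$}
For a spanning subgraph $G$ of $\mathbf K_{n,n}$, put
\[
M_G=\Bigl\{(x,y)\in U_n\Bigm|\sum_a x_a=0,\ \ \ell_e(x,y)=0\text{ for all }e\notin E(G)\Bigr\}.
\]

\begin{Proposition}\label{multilinear}
For $n\geq2$ there is an isomorphism
\[
\bigwedge\nolimits^nM_G\cong\tH_{n-2}(\Delta_{\mathbf 1}(G)),
\]
which commutes with the automorphisms of $G$ that preserve the sides.
\end{Proposition}

\begin{proof}
The facets of $\Delta_{\mathbf 1}(G)$ are the perfect matchings of $G$. A matching of $\mathbf K_{n,n}$ with $n-1$ edges lies in exactly one perfect matching $\pi$. So the boundaries $\partial\pi$ have disjoint supports, and $\langle\partial\pi,\partial\pi\rangle=n\neq0$ for the standard bilinear form on chains. Let $\mathcal H$ be the space of $(n-2)$-cycles of $\Delta_{\mathbf 1}(\mathbf K_{n,n})$ orthogonal to all $\partial\pi$. Then $\tH_{n-2}(\Delta_{\mathbf 1}(G))$ is identified with the space of elements of $\mathcal H$ that are supported on $\Delta_{\mathbf 1}(G)$.

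By Lascoux's resolution \cite{La}, see also \cite{FH,RR}, the space $\mathcal H$ is the sum of the tensor products of Specht modules $S^{(n-k,1^k)}\otimes S^{(n-l,1^l)}$ with $k,l\geq1$ and $k+l=n$. Hence $\dim\mathcal H=\binom{2n-2}{n}$.

\medskip
\noindent\textbf{Step 1: construction of cycles.} Write $M=M_{\mathbf K_{n,n}}$, and regard $\omega\in\bigwedge^nM$ as an alternating form on $M^*$. Define
\[
z_\omega=\sum\omega(\ell_{e_1},\dots,\ell_{e_{n-1}},x_a)\,[e_1,\dots,e_{n-1}].
\]
The sum is over the matchings with $n-1$ edges, and $a$ is the uncovered vertex of $V^+$. The summands do not depend on the order of the edges.

Consider a matching $e_1,\dots,e_{n-2}$ that leaves $a,a'\in V^+$ and $b,b'\in V^-$ uncovered. Its coefficient in $\partial z_\omega$ is $\pm\omega(\ell_{e_1}\wedge\dots\wedge\ell_{e_{n-2}}\wedge\theta)$, where
\begin{align*}
\theta&=(2x_a-y_b-y_{b'})\wedge x_{a'}+(2x_{a'}-y_b-y_{b'})\wedge x_a\\
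&=(x_a+x_{a'})\wedge(y_b+y_{b'}).
\end{align*}
On $M$ the last two factors differ by $\ell_{e_1}+\dots+\ell_{e_{n-2}}$. So the coefficient is zero, and $z_\omega$ is a cycle.

Now let $\pi=\{e_1,\dots,e_n\}$ be a perfect matching, with $e_j$ covering $j\in V^+$. Since $\sum_j\ell_{e_j}=0$ on $M$, the element
\[
\lambda_\pi=(-1)^{j-1}\ell_{e_1}\wedge\dots\wedge\widehat{\ell_{e_j}}\wedge\dots\wedge\ell_{e_n}
\]
does not depend on $j$. Therefore $\langle z_\omega,\partial\pi\rangle=\omega(\lambda_\pi\wedge\sum_jx_j)=0$, and $z_\omega\in\mathcal H$.

\medskip
\noindent\textbf{Step 2: all cycles arise.} The coefficient of $\pi\setminus e_j$ in $z_\omega$ is $\pm\omega(\lambda_\pi\wedge x_j)$. The forms $x_j$ and $\ell_{e_j}$ span $M^*$, and $\lambda_\pi\wedge\ell_{e_j}=0$. Hence, for any fixed $F\subset\pi$ with $n-1$ edges,
\begin{equation}\label{support}
z_\omega\text{ involves no face of }\pi\iff\iota_F\omega=0.
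\end{equation}
By Lemma~\ref{detect} with $m=n$, the map $\omega\mapsto z_\omega$ is injective. Since $\dim M=2n-2$, it is an isomorphism onto $\mathcal H$.

\medskip
\noindent\textbf{Step 3: passing to $G$.} By \eqref{support}, the cycle $z_\omega$ is supported on $\Delta_{\mathbf 1}(G)$ if and only if $\iota_{F'}\iota_e\omega=0$ for every $e\notin E(G)$ and every matching $F'$ with $n-2$ edges that avoids both ends of $e$. We have $\iota_e\omega\in\bigwedge^{n-1}(M\cap\ker\ell_e)$. Forgetting the coordinates at the two ends of $e$ identifies $M\cap\ker\ell_e$ with $U_{n-1}$. By Lemma~\ref{detect} with $m=n-1$, the condition says that $\iota_e\omega=0$ for all $e\notin E(G)$. This means $\omega\in\bigwedge^nM_G$. The construction commutes with permutations of the two sides.
\end{proof}

\subsection{Arbitrary multidegrees}
For $W\subseteq V(G)$, let $c(W)$ be the number of connected components of the bipartite complement of $G[W]$, isolated vertices included. Put $c(h)=c(\operatorname{supp}(h))$. The passage from $\mathbf 1$ to general $h$ is the usual polarization argument; compare \cite{RR}.

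\begin{Theorem}\label{strand}
Let $G$ be a bipartite graph and let $\K$ have characteristic zero. Let $i\geq1$, and let $h\in\ZZ_{\geq0}^{V(G)}$ satisfy $|h|=2(i+1)$. If $h$ has sum $i+1$ on each side of $G$, then
\[
\beta_{i,h}(\K[G])=\binom{c(h)-2}{i+1}.
\]
Otherwise $\beta_{i,h}(\K[G])=0$.
\end{Theorem}

\begin{proof}
The last assertion is clear, so assume that both sums equal $n=i+1$. Replace each vertex $v$ by $h(v)$ copies, and join two copies when their originals are adjacent. This gives a spanning subgraph $G^h$ of $\mathbf K_{n,n}$, on which $\fS=\prod_v\fS_{h(v)}$ acts.

A set $F\subseteq E(G)$ with $\deg F\leq h$ lifts to a matching of $G^h$, uniquely up to $\fS$. The lift extends to a perfect matching if and only if $F\in\Delta_h(G)$, and its stabilizer fixes each of its edges. Any other matching of $G^h$ has two edges over the same edge of $G$, and the element of $\fS$ exchanging them reverses its orientation. So the chain complex of $\Delta_h(G)$ is the complex of $\fS$-coinvariants of the chain complex of $\Delta_{\mathbf 1}(G^h)$. By \eqref{divisor} and Proposition~\ref{multilinear},
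\[
\beta_{i,h}(\K[G])=\dim\Bigl(\bigwedge\nolimits^nM\Bigr)^{\fS},\qquad M=M_{G^h}.
\]

The space $M$ consists of the functions on $V(G^h)$ that sum to zero on each side and are constant on the components of the bipartite complement. Consider the $c=c(h)$ components $C$ of the bipartite complement of $G[\operatorname{supp}(h)]$. A component with an edge lifts to a single component. An isolated vertex $v$ lifts to $h(v)$ isolated vertices. Thus $M=M^\fS\oplus\bigoplus_vA_v$, where $v$ runs over these isolated vertices and $A_v$ is the sum-zero representation of $\fS_{h(v)}$. No positive exterior power of $A_v$ has a nonzero invariant. Hence $(\bigwedge^nM)^\fS=\bigwedge^n(M^\fS)$.

Finally, $M^\fS$ is cut out in $\K^c$ by two linear forms, whose coefficients are the sums of $h$ over the sets $C\cap V^+$ and over the sets $C\cap V^-$. Both forms have coefficient sum $n$, so they are independent or equal. In the first case $\dim M^\fS=c-2$. In the second case every $C$ meets $V^+$, so $\dim M^\fS=c-1<n$ and both sides of the formula vanish.
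\end{proof}

\begin{Corollary}\label{length}
Under the same assumptions on $G$ and $\K$, for every $i\geq1$,
\[
\beta_{i,i+1}(\K[G])=\sum_{\substack{\emptyset\ne A\subseteq V^+\\ \emptyset\ne B\subseteq V^-}}\binom{i}{|A|-1}\binom{i}{|B|-1}\binom{c(A\cup B)-2}{i+1}.
\]
This number is nonzero if and only if $G$ contains $\mathbf K_{a,b}$ for some $a,b\geq2$ with $a+b=i+3$.
\end{Corollary}

\begin{proof}
The first two factors count the multidegrees with support $A\cup B$ and sum $i+1$ on each side. A term is nonzero exactly when $|A|,|B|\leq i+1$ and $c(A\cup B)\geq i+3$. In that case, $i+3$ vertices from distinct components induce a complete bipartite graph with at most $i+1$, and so at least two, vertices on each side. Conversely, such a subgraph gives a nonzero term.
\end{proof}

\begin{Example}
Let $G$ be $\mathbf K_{3,4}$ with one edge deleted. For $i=2$, each of the nine copies of $\mathbf K_{2,3}$ contributes $2$, and the copy of $\mathbf K_{3,3}$ contributes $4$. Each of the three induced copies of $\mathbf K_{3,3}$ minus an edge contributes $1$. So $\beta_{2,3}=25$, and the whole linear strand is $12,25,15$.

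The assumption on $\K$ cannot be dropped. The second integral homology group of $\Delta_{\mathbf 1}(\mathbf K_{5,5})$ has order three \cite{SW}, so $\beta_{4,\mathbf 1}(\K[\mathbf K_{5,5}])$ is larger in characteristic three.
\end{Example}

\section{Betti numbers of series-parallel graphs}

From now on $\K$ is arbitrary.

\subsection{Networks and intervals}
A \emph{network} is a bipartite simple graph $N$ with two distinct terminals $s,t$ that is built by the following rules.
\begin{itemize}
\item A single edge $\{s,t\}$ is a network.
\item Two networks with terminals $s,t$ that share no edge and no other vertex may be composed \emph{in parallel}.
\item A network with terminals $s,v$ and a network with terminals $v,t$ that share only $v$ may be composed \emph{in series}.
\end{itemize}
In a bipartite graph with no $\mathbf K_4$ minor, every block with an edge is a network for suitable terminals \cite{D}. For a network $N$ we put
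\[
q=q_N=\varepsilon(s)\mathbf e_s-\varepsilon(t)\mathbf e_t.
\]
We use the following intervals, all with left endpoint $0$:
\[
P=\{0\},\qquad R=[0,1),\qquad L=(0,1],\qquad O_k=(0,k)\quad(k=1,2,\dots).
\]

\begin{Definition}\label{code}
We attach to each network $N$, with a given construction, a sum $\cC(N)$ of \emph{terms} $z^iX^u[I]$. Here $z$ is a variable, $u\in\ZZ^{V(N)}$, and $I$ is one of the above intervals. Terms are counted with multiplicity, and the products below are bilinear over $\ZZ[z,X_v^{\pm1}]$.

(1) For a single edge, $\cC(N)=[R]$ if $\varepsilon(s)=1$, and $\cC(N)=X_sX_t[L]$ if $\varepsilon(s)=-1$.

(2) For a parallel composition, $\cC(N)=\cC(N_1)*\cC(N_2)$. The product $*$ is commutative, has unit $[P]$, and satisfies
\begin{align*}
[R]*[R]&=(1+zX^q)[R], & [R]*[O_k]&=zX^{kq}[R],\\
[L]*[L]&=(z+X^q)[L], & [L]*[O_k]&=z[L],\\
[R]*[L]&=0, & [O_k]*[O_l]&=z[O_{k+l}].
\end{align*}

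(3) For a series composition, $\cC(N)=\cC(N_1)\circ\cC(N_2)$, where
\[
[I]\circ[J]=\sum_{k\in\ZZ}X^{k^+q_1+k^-q_2}\,\bigl[\,(I\cap(J+k))-k^+\,\bigr].
\]
Here $q_j=q_{N_j}$, $k^\pm=\max(\pm k,0)$ and $[\emptyset]=0$. Every nonempty interval in this finite sum is again one of $P,R,L,O_l$.
\end{Definition}

For a locally closed subset $Y$ of a real vector space, $\K_Y$ denotes the constant sheaf on $Y$ extended by zero. The \emph{convolution} $\cF*\cF'$ of two complexes of sheaves is the derived direct image with proper support of $\cF\boxtimes\cF'$ under addition. We use base change and the K\"unneth formula for these direct images \cite[Chapter~II]{KS1}. In particular, their stalks are the compactly supported cohomology groups of the fibers. We also use that a constructible complex on $\RR$ is the direct sum of its shifted cohomology sheaves; see \cite{KS2}. The next computation is of a kind familiar in persistent homology.

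\begin{Lemma}\label{convolution}
Interpret $z^iX^{kq}[I]$ as the complex $\K_{I+k}[-i]$ on $\RR$. Then the rules in Definition~\ref{code}(2) compute convolution.
\end{Lemma}

\begin{proof}
The sheaf $\K_P$ is the unit. The fiber of the addition map $I\times J\to\RR$ over $f$ is the interval $I\cap(f-J)$. The following table lists the values of $f$ for which this interval is nonempty and compact, or nonempty and open.
\[
\begin{array}{c|cccccc}
(I,J)&(R,R)&(L,L)&(R,L)&(R,O_k)&(L,O_k)&(O_k,O_l)\\ \hline
\text{compact}&R&L+1&\emptyset&\emptyset&\emptyset&\emptyset\\
\text{open}&R+1&L&\emptyset&R+k&L&O_{k+l}
\end{array}
\]
All other fibers are empty or half-open, and have no compactly supported cohomology. Over an interval in the first row the map is proper with contractible fibers. Over an interval in the second row it is a trivial bundle of open intervals. So the two rows give the cohomology sheaves of $\K_I*\K_J$ in degrees $0$ and $1$, and there are no others.
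\end{proof}

For a network $N$, let $Z_N$ be the set of $x\in[0,1)^{E(N)}$ such that $(\deg x)(v)$ is an integer for every non-terminal vertex $v$. Let $\cF_N$ be the derived direct image with proper support of $\K_{Z_N}$ under $\deg\colon Z_N\to\RR^{V(N)}$.

\begin{Proposition}\label{sheaf}
We have
\[
\cF_N\cong\bigoplus\K_{u+Iq}[-i],
\]
where the sum is over the terms $z^iX^u[I]$ of $\cC(N)$.
\end{Proposition}

\begin{proof}
We use induction on the construction of $N$. For one edge, $\deg$ is a homeomorphism onto $[0,1)(\mathbf e_s+\mathbf e_t)$. This segment is $Rq$ if $\varepsilon(s)=1$, and $\mathbf e_s+\mathbf e_t+Lq$ otherwise.

For a parallel composition, $Z_N=Z_{N_1}\times Z_{N_2}$ and degrees add. So $\cF_N\cong\cF_{N_1}*\cF_{N_2}$ by the K\"unneth formula. All segments have the same direction $q$, and Lemma~\ref{convolution} applies.

For a series composition at $v$, the set $Z_N$ is the part of $Z_{N_1}\times Z_{N_2}$ where the degree at $v$ is an integer. By base change, $\cF_N$ is the restriction of $\cF_{N_1}*\cF_{N_2}$ to the points with integral $v$-coordinate, extended by zero. The vectors $q_1,q_2$ are linearly independent. Hence $\K_{u_1+Iq_1}*\K_{u_2+Jq_2}$ is the constant sheaf on
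\[
\{u_1+u_2+yq_1+y'q_2\mid y\in I,\ y'\in J\}.
\]
The $v$-coordinate of such a point is an integer exactly when $k=y-y'$ is an integer. Since $q=q_1+q_2$, the points with a given value of $k$ are
\[
u_1+u_2+k^+q_1+k^-q_2+(y-k^+)q,\qquad y\in I\cap(J+k).
\]
These segments lie in distinct parallel hyperplanes, so we obtain the direct sum in Definition~\ref{code}(3).
\end{proof}

\subsection{The formula}
Put $\mathcal B_G=\sum_{i,h}\beta_{i,h}(\K[G])z^iX^h$.

\begin{Theorem}\label{sp}
Let $G$ be a bipartite graph with no $\mathbf K_4$ minor. Then $\mathcal B_G$ is the product of the $\mathcal B_N$ over the blocks $N$ of $G$ that have an edge. For each network $N$, the polynomial $\mathcal B_N$ is obtained from $\cC(N)$ by the substitution
\[
[P]\mapsto1,\qquad[R]\mapsto1,\qquad[L]\mapsto X^q,\qquad[O_k]\mapsto\sum_{j=1}^{k-1}X^{jq}.
\]
In particular, the multigraded Betti numbers of $\K[G]$ do not depend on $\K$. The graded Betti numbers can be computed in polynomial time.
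\end{Theorem}

\begin{proof}
The ideal $I_G$ is generated by the binomials of the cycles of $G$. So $\K[G]$ is the tensor product of the edge rings of the blocks, which gives the product formula.

For $h\in\ZZ^{V(N)}$, the fiber of $Z_N$ over $h$ is $Z_h$. By Lemma~\ref{halfopen}, the $i$-th cohomology of the stalk of $\cF_N$ at $h$ has dimension $\beta_{i,h}(\K[N])$. By Proposition~\ref{sheaf}, this is the number of terms $z^iX^u[I]$ with $h\in u+Iq$. The substitution lists the lattice points of these segments.

For the graded Betti numbers, set all $X_v$ equal to one variable $X$, and let $m=|E(N)|$. A construction of $N$ is found in polynomial time by reducing edges in series and in parallel. At every stage, each segment $u+Iq$ lies in the image of $[0,1]^{m}$ under $\deg$. So only the $O_k$ with $k\leq m$ occur, and the exponents of $X$ lie between $0$ and $2m$. The exponents of $z$ are at most $m$. A product of two terms has at most $2m+1$ terms, so all coefficients are at most $(2m+1)^m$. Thus each of the $m-1$ compositions takes polynomial time.
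\end{proof}

The same argument simplifies the computation for any normal edge ring.

\begin{Corollary}\label{reduction}
Let $G$ be a simple graph with $\K[G]$ normal, obtained from disjoint networks $N_1,\dots,N_r$ by identifying some terminals. The two terminals of one network may be identified. Regard all exponent vectors, including $q_j=q_{N_j}$, as elements of $\ZZ^{V(G)}$. For $h$ in the group generated by $\mathcal S(G)$,
\[
\beta_{i,h}(\K[G])=\sum\dim H_c^{\,i-i_1-\dots-i_r}(Y),
\]
where the sum is over all choices of one term $z^{i_j}X^{u_j}[I_j]$ from each $\cC(N_j)$, and
\[
Y=\Bigl\{y\in I_1\times\dots\times I_r\Bigm|\sum_j(u_j+y_jq_j)=h\Bigr\}.
\]
Each $Y$ has dimension at most $\rho=r-\operatorname{rank}(q_1,\dots,q_r)$. If $\rho\leq4$, the Betti numbers of $\K[G]$ do not depend on $\K$.
\end{Corollary}

\begin{proof}
The set $Z_h$ is the fiber over $h$ of the degree map $\prod_jZ_{N_j}\to\RR^{V(G)}$. The formula follows from Lemma~\ref{halfopen}, the K\"unneth formula and Proposition~\ref{sheaf}. A nonempty $Y$ is a polytope with a union $Y'$ of proper faces removed, so $H^i_c(Y)\cong\tH^{i-1}(Y')$. If $\rho\leq4$, then $Y'$ is a subpolyhedron of the $3$-sphere. Its integral homology is then torsion-free by Alexander duality.
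\end{proof}

A graph made of paths between two vertices consists of at most two networks, one for each parity, and has $\rho=0$. A two-ear graph of \cite{WL1} has $\rho\leq2$. A compact graph has $\rho\leq3$, because a bouquet of odd cycles is one network with its terminals identified.

\begin{Example}
A path $s,v,t$ with $\varepsilon(s)=1$ has $\cC=[P]+X_vX_t[O_1]$. Composing $d$ such paths in parallel recovers the Betti numbers of $\K[\mathbf K_{2,d}]$.

Now let $N$ be an edge followed in series by a $4$-cycle with opposite terminals, where $\varepsilon(s)=1$. Setting all $X_v=1$, we get
\[
\cC(N)=[R]\circ\bigl([P]+2[O_1]+z[O_2]\bigr)=[P]+(2+z)[O_1]+z[R].
\]
For the parallel composition of $r$ copies of $N$, the total Betti numbers are therefore the coefficients of
\[
1+\sum_{k=2}^r(k-1)\binom rk z^{k-1}(2+z)^k+(1+z)^{r-1}\bigl((1+2z)^r-(1+z)^r\bigr).
\]
For $r=2$ they are $1,6,9,4$. The product of $r$ factors $[R]$ is $(1+zX^q)^{r-1}[R]$, so the multigraded Betti numbers in this family are unbounded.
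\end{Example}

\section{Betti numbers of grid graphs}

The \emph{grid} $\Grid_n$ has vertex set $\{1,\dots,n\}^2$, and two vertices are adjacent when their distance is one. We encode a simplicial complex first in a plane graph, then in a planar flow problem, and finally in an induced subgraph of a grid.

\subsection{Independence complexes}
Let $\Ind(B)$ be the complex of independent sets of a graph $B$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex. The following facts are standard.
\begin{enumerate}
\item[(a)] If $B$ has an isolated vertex, then $\Ind(B)$ is a cone.
\item[(b)] If $\Ind(B\setminus N[v])$ is contractible, then $\Ind(B\setminus v)\subseteq\Ind(B)$ is a homotopy equivalence. This applies when $N(u)\subseteq N(v)$ for some $u\neq v$ \cite{En}. In that case we say that $u$ \emph{removes} $v$.
\item[(c)] Replacing an edge by a path of length four replaces $\Ind(B)$ by its suspension, up to homotopy \cite{Cs}.
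\end{enumerate}

Skwarski \cite{Sk} showed that, up to iterated suspension, every independence complex is that of a planar graph. We prove the homological statement that we need. The piece of grid used to remove a crossing is suggested by the twisted grid replacements of Okura \cite{Ok}.

Let $T$ be the $3\times4$ grid with rows $t_1,\dots,t_4$ (top), $m_1,\dots,m_4$ (middle) and $s_1,\dots,s_4$ (bottom).

\begin{Lemma}\label{crossing}
Let $\{a,d\}$ and $\{b,c\}$ be disjoint edges of $B$. Let $B'$ be obtained by deleting them, adding $T$, and joining $a,b,c,d$ to $t_1,s_1,t_4,s_4$ respectively. Then $\tH_{i+3}(\Ind(B'))\cong\tH_i(\Ind(B))$ for all $i$.
\end{Lemma}

\begin{proof}
Let $C$ be a set of corners of $T$.

\medskip
\noindent\textbf{Claim 1.} \emph{If $C$ contains two opposite corners, then $\Ind(T\setminus C)$ is contractible.}

We may assume $t_1,s_4\in C$. Successively, $m_1$ removes $s_2$, $m_4$ removes $t_3$, and $t_2$ removes $m_3$. Then $s_3$ is isolated.

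\medskip
\noindent\textbf{Claim 2.} \emph{Otherwise $\Ind(T\setminus C)\subseteq\Ind(T)$ is a homotopy equivalence.}

By (b) and symmetry, it suffices to show that $\Ind(T\setminus(C'\cup N[t_1]))$ is contractible for $C'=\emptyset$, $\{t_4\}$ and $\{s_1\}$. In the first two cases $s_1$ removes $m_2$ and $s_3$, and then $s_4$ removes $m_3$ and, if it is present, $t_4$. In the third case $s_2$ removes $m_3$, then $m_2$ removes $s_3$, and then $s_4$ removes $t_4$. In each case $t_3$ becomes isolated.

\medskip
\noindent\textbf{Claim 3.} \emph{$\Ind(T)$ is homotopy equivalent to the $2$-sphere.}

By Claim~2 we may delete $t_1$ and $s_1$. Then $m_1$ removes $t_2,s_2,m_3$, and $t_3$ removes $m_4$. Three disjoint edges remain.

\medskip
Let $B''$ be $B'$ with the two deleted edges restored. Consider the inclusions
\[
\Ind(B')\supseteq\Ind(B'')\subseteq\Ind(B\sqcup T).
\]
Filter the augmented chain complexes by the size of the part $\sigma$ of a face that lies in $V(B)$. Let $C$ be the set of corners adjacent to $\sigma$ in $B'$. For the left inclusion, the graded pieces at $\sigma$ agree unless $\sigma$ contains $\{a,d\}$ or $\{b,c\}$. In that case both pieces are acyclic by Claim~1. For the right inclusion, the nonzero graded pieces are shifts of the chain complexes of $\Ind(T\setminus C)\subseteq\Ind(T)$, with $C$ as in Claim~2. So both inclusions induce isomorphisms in homology. Since $\Ind(B\sqcup T)$ is the join of $\Ind(B)$ and $\Ind(T)$, Claim~3 finishes the proof.
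\end{proof}

For a graph $B$ without isolated vertices, put
\[
\Theta(B)=\{F\subseteq E(B)\mid\text{every vertex lies on an edge outside }F\}.
\]
The relation between $\Theta(B)$ and $\Ind(B)$ used below is well known; compare \cite{MT}.

\begin{Proposition}\label{plane}
For every graph $B_0$ one can construct in polynomial time an integer $k$ and a connected plane bipartite graph $B$, in which every edge meets a vertex of degree two, such that
\[
\dim\tH_{i+k}(\Theta(B))=\dim\tH_i(\Ind(B_0))
\]
for all $i$ and all fields.
\end{Proposition}

\begin{proof}
If $B_0$ has an isolated vertex, replace it by the path on four vertices, whose independence complex is also contractible. If $B_0$ has no vertices, replace it by an edge, which shifts the homology by one. Draw the graph in general position so that the drawing is connected and has polynomially many crossings. Using (c), subdivide until each edge has at most one crossing and crossing edges have no common end. Remove the crossings by Lemma~\ref{crossing}. Finally, replace every edge by a path of length four. The resulting graph $B$ has the required form, and $\Ind(B)$ has the homology of $\Ind(B_0)$ up to a known shift.

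The complements of the faces of $\Theta(B)$ are the edge covers of $B$. These index the basis of the Taylor resolution of the edge ideal of $B$ in multidegree $\mathbf 1$. After tensoring with $\K$, that part of the resolution is the augmented cochain complex of $\Theta(B)$. Hochster's formula now gives
\[
\dim\tH_j(\Theta(B))=\dim\tH_{j+|V(B)|-|E(B)|}(\Ind(B)).\qedhere
\]
\end{proof}

\subsection{Flow diagrams}

\begin{Definition}
A \emph{diagram} is a connected plane directed multigraph whose edges are divided into \emph{arcs} and \emph{links}, together with an integer \emph{supply} $b(v)$ at each vertex. Every vertex must meet an even number of links.

A \emph{flow} is a real function $y$ on the edges with net outflow $b(v)$ at every vertex $v$, such that $|y_e|<1$ on arcs and $|y_e|<\frac12$ on links. The \emph{complex} of the diagram consists of the sets of arcs on which some flow is positive.
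\end{Definition}

\begin{Lemma}\label{diagram}
For $B$ as in Proposition~\ref{plane}, there is a diagram with complex $\Theta(B)$.
\end{Lemma}

\begin{proof}
The arcs are the edges of $B$, directed from $V^+$ to $V^-$. Place a new vertex in each face of $B$. For each corner of a face at a vertex $v$, join $v$ to the vertex of that face by a \emph{channel}. The channel is directed away from $v$ if $v\in V^+$, and towards $v$ otherwise. It consists of two parallel links, and it contributes $-1$ to the supply of its tail and $+1$ to the supply of its head. There are no other supplies.

Let $\varphi$ be $1$ plus the total value on the two links of a channel. A flow then amounts to a circulation with values $y_e\in(-1,1)$ on the arcs and $\varphi\in(0,2)$ on the channels. At a vertex $v$ of $B$, conservation reads
\[
\sum_{e\ni v}y_e+\sum_{\text{corners at }v}\varphi=0.
\]
So no flow is positive on all arcs at $v$, and the complex is contained in $\Theta(B)$.

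Conversely, let $F\in\Theta(B)$. Put $y_e=0$ on $F$ and $y_e=-\frac12$ on the other arcs. At the corner between consecutive edges $e,e'$, put $\varphi=-(y_e+y_{e'})/2\in[0,\frac12]$. Here $e=e'$ at a vertex of degree one. Conservation holds at the vertices of $B$. It also holds at the vertex of a face, because each edge of the boundary walk contributes equally to an incoming and an outgoing channel.

The channels with $\varphi>0$ form a connected spanning subgraph. Indeed, every vertex of $B$ lies on an edge outside $F$, and so meets such a channel. Both channels at a vertex of degree two have $\varphi>0$, so any two adjacent faces are connected.

Now increase $y$ on $F$, and $\varphi$ on the channels where it vanishes, by a small $\delta>0$. Conservation can be restored by changes of size $O(\delta)$ on a spanning tree of channels that already had $\varphi>0$. For small $\delta$ the result is a flow that is positive on $F$.
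\end{proof}

\begin{Lemma}\label{degree}
Every diagram with an edge can be replaced by a diagram with the same complex in which each vertex is of one of the following kinds:
\begin{itemize}
\item it meets two links and at most one arc, and has supply $0$;
\item it meets four links and no arc, and has supply $0$ or $\pm1$.
\end{itemize}
\end{Lemma}

\begin{proof}
We make three modifications, none of which changes the possible values of flows on the arcs.

First, give each arc two new ends of supply $0$, and join each of them to the corresponding old end by two parallel links.

Second, attach to each old vertex $v$ a set of $|b(v)|$ new vertices, each by four parallel links. Move the supply of $v$ to them, one unit to each. The new links can carry the value $\pm\frac14$.

Each old vertex $v$ now has supply $0$ and meets only links, say $2k$ of them. The third modification takes place in a small disc around $v$. Make the $2k$ points where the links enter the disc into vertices, called \emph{ports}, and delete the interior. Join opposite ports by $k$ curves, so that any two cross once and no three meet. Make the crossings into vertices and the pieces of the curves into links. All these vertices have supply $0$.

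A flow on the new diagram clearly gives a flow on the old one. Conversely, a flow on the old diagram prescribes inflows at the ports, with sum zero and absolute values at most some $\theta<\frac12$. We must route them through the disc with capacity $\theta$ on each link.

Let $U$ be a set of ports and crossings. Let $k_0,k_1,k_2$ count the curves with $0,1,2$ ends in $U$. If one of the $k_2$ curves has all its vertices in $U$, then each of the $k_0$ curves has a vertex in $U$. Otherwise each of the $k_2$ curves has a vertex outside $U$. In both cases at least $k_1+2\min(k_0,k_2)$ links of the disc have exactly one end in $U$. The total inflow at the ports in $U$ has absolute value at most
\[
\theta\min(k_1+2k_2,\ k_1+2k_0).
\]
So the cut condition holds, and the max-flow min-cut theorem gives the required flow.
\end{proof}

\subsection{Embedding in the grid}
Let $V^+$ consist of the points of the grid with even coordinate sum.

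\begin{Lemma}\label{embed}
Given a diagram of the form described in Lemma~\ref{degree}, some grid has an induced subgraph $G$ obtained from the diagram by replacing each link by a path of length at least two. Each arc remains a single edge, with its tail in $V^+$.
\end{Lemma}

\begin{proof}
The arcs are pairwise disjoint. Contract them, and subdivide links to get a simple plane graph of maximum degree at most four. Such a graph can be drawn along the lines of a grid with the same plane embedding, in polynomial time \cite{Ta}. Scale the drawing by the factor $10$. Its lattice points then induce a subdivision of the graph, and the original vertices lie in $V^+$.

It remains to restore the arcs. The two links at the tail of a contracted arc are consecutive around it. Choose local coordinates in which the contracted arc is $(0,0)$ and these two links leave to the west and to the north. Let $(0,0)$ be the tail and $(1,0)$ the head. On the southern path, replace the point $(0,-1)$ by the points $(1,-1)$ and $(1,-2)$. The eastern and southern paths now start at the head, and no other adjacency is created.
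\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{grid}
For every finite simplicial complex $\Delta$ there are integers $n,s$ and a multidegree $h\in\{0,1,2,3\}^{V(\Grid_n)}$ such that
\[
\beta_{s-i,h}(\K[\Grid_n])=\dim_\K\tH_i(\Delta;\K)
\]
for all $i\in\ZZ$ and all fields $\K$. If $\Delta=\Ind(B_0)$, then $n,s,h$ can be computed from $B_0$ in polynomial time.
\end{Theorem}

\begin{proof}
The barycentric subdivision of $\Delta$ is an independence complex, so we may assume $\Delta=\Ind(B_0)$. Apply Proposition~\ref{plane} and Lemmas~\ref{diagram}, \ref{degree} and~\ref{embed}. All these constructions take polynomial time. They give a diagram with complex $\Theta(B)$ and a connected induced subgraph $G$ of some $\Grid_n$. Give supply $0$ to the inner vertices of the paths that replace the links, and put
\[
g(v)=\varepsilon(v)b(v)+\#\{\text{arcs at }v\}+\tfrac12\#\{\text{other edges of $G$ at }v\}.
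\]
This is an integer. It equals $1$ at vertices of degree two and $2$ at the ends of arcs, and it lies in $\{1,2,3\}$ at vertices of degree four.

Direct all edges of $G$ from $V^+$ to $V^-$. For $x\in\RR^{E(G)}$, write $x_e=1+y_e$ on arcs and $x_e=\frac12+y_e$ on the other edges. Then $\deg x=g$ if and only if $y$ has net outflow $b(v)$ at every vertex $v$. Suppose that this holds and that all $x_e$ are positive. Every edge other than an arc meets a vertex with $g=1$, so $|y_e|<\frac12$ there. Every arc meets a vertex with $g=2$, so $|y_e|<1$ there. Hence the positive solutions of $\deg x=g$ correspond exactly to the flows on the diagram. Moreover, $x_e>1$ holds exactly on the arcs with $y_e>0$.

Thus the complex $\Gamma_g$ of Lemma~\ref{dual} is $\Theta(B)$. Put $h=D-g$ on $V(G)$ and $h=0$ elsewhere. Since $G$ is induced in $\Grid_n$,
\[
\beta_{p-k-1-i,\,h}(\K[\Grid_n])=\dim\tH_{i+k}(\Theta(B))=\dim\tH_i(\Delta).
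\]
The theorem follows with $s=p-k-1$.
\end{proof}

\begin{Corollary}
The following statements hold.
\begin{enumerate}
\item Let $J$ be a squarefree monomial ideal in a polynomial ring $S$, and let $a$ be a squarefree multidegree. There are $n,s,h$ such that $\beta_{i+s,h}(\K[\Grid_n])=\beta_{i,a}(S/J)$ for all $i$ and all $\K$.
\item Let $\Pi$ be a finite set of primes. For all large $n$ there are $i,h$ such that $\beta_{i,h}(\K[\Grid_n])\neq0$ exactly when $\operatorname{char}\K\in\Pi$.
\item Over any fixed field, it is NP-hard to decide whether $\beta_{i,h}(\K[\Grid_n])\neq0$, given $\Grid_n$, $i$ and $h$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Statement (1) follows from Theorem~\ref{grid} and Hochster's formula. For (2), let $\Delta$ triangulate a circle with a disc attached by a map of degree $\prod_{p\in\Pi}p$, and note that $\Grid_n$ is an induced subgraph of every larger grid. For (3), Adamaszek and Stacho \cite{AS} proved that it is NP-hard to decide whether a given homology group of the independence complex of a chordal graph is nonzero. These complexes are contractible or wedges of spheres up to homotopy, so their result holds over every field.
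\end{proof}

\end{document}
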